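\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\MF}{\mathcal{MF}^{\nabla}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\F}{{\mathbb F}}
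\newcommand{\G}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Ainf}{\A_{\mathrm{inf}}}
\newcommand{\Acr}{\A_{\mathrm{cr}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}

\title[Higgs subbundles and geometric subrepresentations]{Higgs subbundles and geometric subrepresentations in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be proper and smooth over $W=W(k)$, where $k$ is algebraically closed of odd characteristic $p$. An object of Faltings' category $\MF_{[0,p-2]}(X)$ gives a local system $\V$ on the generic fiber and a Higgs bundle $(E,\theta)$. Sheng and Zuo matched sub local systems with periodic Higgs subbundles. They asked, in positive and in mixed characteristic, for a correspondence covering all Higgs subbundles with trivial Chern classes. We prove that it exists if one uses the geometric fundamental group. It holds with coefficients in every $W$-algebra and extends the correspondence of Sheng and Zuo. It fails for crystalline lattices whose weights differ by $p-1$. As consequences, the geometric representation and the ungraded Higgs bundle determine each other integrally and modulo every power of $p$, and polystability modulo $p$ is equivalent to geometric semisimplicity. The decomposition theorem of Sheng and Zuo holds without its hypotheses of geometric origin, ordinarity and stability.
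\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a complex local system on a projective manifold underlies a polarizable variation of Hodge structure. By Simpson's theory \cite{Si}, its sub local systems correspond to the Higgs subbundles with trivial Chern classes in the associated system of Hodge bundles. The subobjects on either side need not respect the Hodge structure. The aim of this paper is to prove the same statement for crystalline local systems, with integral and with torsion coefficients.

\begin{notation}
Let $k$ be algebraically closed of characteristic $p>2$, and let $W=W(k)$, with Frobenius $\sigma$ and fraction field $K$. Put $W_m=W/p^m$ and $W_\infty=W$. A subscript $0$ means reduction modulo $p$. Let $X$ be proper and smooth over $W$, of relative dimension $d\geq1$, with geometrically connected generic fiber. Fix $x\in X(W)$ and put
$$\Delta=\pi_1(X_{\bar K},x).$$
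Let $n\leq p-2$. We consider objects $M$ of the category $\MF=\MF_{[0,n]}(X)$ of \cite{Fa1} which have \emph{level} $m$, that is, are locally free over $\sO_X\otimes W_m$, for some $1\leq m\leq\infty$. We write $\V=\DD^t(M)$ for the covariantly associated local system on $X_K$, $V$ for its geometric stalk at $x$, and $(E,\theta)=\Gr(M,\nabla)$ for the Higgs bundle.

Let $S$ be a $W_m$-algebra. A \emph{geometric subrepresentation} of $V\otimes S$ is a $\Delta$-stable submodule which is a direct summand as an $S$-module. A \emph{Higgs subbundle} of $(E,\theta)_S$ is a $\theta$-invariant local direct summand of $E_S$, not necessarily graded. It has \emph{trivial Chern classes} if its Chern classes vanish in the $\Q_\ell$-cohomology of every geometric fiber of $X_S$, for a fixed $\ell\neq p$.
\end{notation}

The starting point is the following result. Periodicity in it refers to the operator $\Gr\circ\, C_0^{-1}$ and its liftings, where $C_0^{-1}$ is the inverse Cartier transform of Ogus and Vologodsky \cite{OV}.

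\begin{theorem}[Sheng--Zuo, Theorems 1.5 and 3.5 \cite{SZ}]\label{SZ}
Let $m=1$ or $m=\infty$. The sub local systems of $\V\otimes\Z_{p^r}$ on $X_K$ correspond bijectively to the periodic Higgs subbundles of $(E,\theta)$ of period dividing $r$.
\end{theorem}

Questions 3.2 and 4.1 of \cite{SZ} ask whether periodicity can be replaced by triviality of the Chern classes, over $k$ and over the integers of the completion of $\bar K$ respectively. For the arithmetic fundamental group this is impossible for a simple reason. The sheaf $k\oplus k(1)$ has two subobjects of rank one, whereas its Higgs bundle $(\sO^2,0)$ has a projective line of them. The group has to be $\Delta$. With this reading we answer both questions positively, and for all coefficient rings at once.

\begin{theorem}[Theorem \ref{main}]\label{intro main}
There is an isomorphism $\iota:V\otimes W\to E_x$, functorial in $M$, with the following property. For every $W_m$-algebra $S$, the map $G\mapsto\iota^{-1}(G_x)$ is an isomorphism of ordered sets
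$$
\left\{\begin{array}{c}\text{Higgs subbundles of $(E,\theta)_S$}\\ \text{with trivial Chern classes}\end{array}\right\}
\xrightarrow{\ \sim\ }
\left\{\begin{array}{c}\text{geometric subrepresentations}\\ \text{of $V\otimes S$}\end{array}\right\}.
$$
On periodic subbundles it is the correspondence of Theorem \ref{SZ}.
\end{theorem}

Since $S$ may be nonreduced, the theorem identifies the moduli schemes of the two kinds of subobjects. The range of weights is optimal for lattices in crystalline local systems: Example \ref{sharp} gives a lattice, with weights differing by $p-1$, for which no such bijection exists. The first application concerns morphisms.

\begin{theorem}[Theorem \ref{hom}, Corollary \ref{polystable}]
For $M$ and $M'$ of level $m$ and every $W_m$-algebra $S$,
$$\Hom\big((E,\theta)_S,(E',\theta')_S\big)\cong\Hom_{S[\Delta]}(V\otimes S,V'\otimes S),$$
compatibly with composition. If $X$ is projective, then $(E,\theta)_0$ is polystable if and only if $V\otimes k$ is a semisimple representation of $\Delta$.
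\end{theorem}

The second concerns the arithmetic fundamental group. Theorem 1.4 of \cite{SZ} proves the next statement when $M$ is torsion free and arises from geometry, $X$ is projective with an ordinary point, and the $G_i$ are powers of Higgs bundles with stable and pairwise nonisomorphic reductions.

\begin{theorem}[Theorem \ref{decomposition}]
Suppose that $(E,\theta)=\bigoplus_i(G_i,\theta_i)$, with no nonzero Higgs morphism between distinct summands. Then for some $r$ there is a decomposition $\V\otimes\Z_{p^r}=\bigoplus_i\V_i$ of local systems on $X_K$ with $\rank\V_i=\rank G_i$.
\end{theorem}

Lan, Sheng and Zuo \cite{LSZ} developed Theorem \ref{SZ} into an equivalence between periodic Higgs--de Rham flows and crystalline representations of $\pi_1(X_K)$. The closest results on $\Delta$ that we know concern irreducibility. Sun, Yang and Zuo \cite{SYZ} proved that a stable periodic Higgs bundle gives a geometrically absolutely irreducible representation; for the converse on curves see \S3 \cite{KYZ}. This is the case of Theorem \ref{intro main} in which $S=k$ and there are only the two trivial subobjects. The $p$-adic Simpson correspondence \cite{Fa2}, \cite{He} compares morphisms after inverting $p$, but it is not an equivalence integrally.

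A general subbundle cannot be recovered from periodic ones by running the flow, because $\Gr\circ\,C_0^{-1}$ is not injective. We determine instead the whole algebra spanned by $\Delta$ in $\End(V\otimes W)$. It is the smallest algebra $A\subset\End(M_x)$ in which the matrices defining $M$ can be written (Theorem \ref{monodromy}). Its weights lie in $[-n,n]$, an interval too long for Fontaine--Laffaille theory, but only the lower bound $-n$ enters the proof.

Several tools come from earlier work. The passage from $\Acr$ to $\Ainf$ is the method of Wach \cite{Wa} and, in the relative case, Tsuji \cite{Ts}. Dorat \cite{Do} combined it with Wintenberger's splitting \cite{Wi} to treat tensor structures over $\Spec W$ beyond the Fontaine--Laffaille range. The exponential form of $C_0^{-1}$ is from \cite{LSZ0}. The proof of semistability by iterating the flow is from \cite{OV} and \cite{SXZ}. General local freeness theorems for Higgs sheaves are due to Langer \cite{La}; we give a direct argument for the case that we need.

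\section{Matrices of an object of $\MF$}\label{prelim}

This section recalls the definitions of Ch.~II \cite{Fa1} and rewrites them in terms of matrices. The level $m$ is finite. An object of infinite level is a compatible system of objects of finite level.

A \emph{chart} is a nonempty affine open $\Spf R$ of the $p$-adic completion of $X$, with \'etale coordinates $t_1,\dots,t_d\in R^\times$. It carries the Frobenius lifting $F$ with $F(t_j)=t_j^p$. Put $\partial_j=\partial/\partial t_j$ and $\nabla_j=\nabla_{\partial_j}$. The module $M$ has a filtration by subbundles $M=Fil^0\supset\dots\supset Fil^{n+1}=0$, and an integrable quasi-nilpotent connection $\nabla$ satisfying Griffiths transversality. Over each chart there are $F$-linear maps $\varphi_i:Fil^i\to M$, whose images generate $M$, with
$$\varphi_i|_{Fil^{i+1}}=p\varphi_{i+1},\qquad \nabla_j\varphi_i=t_j^{p-1}\varphi_{i-1}\nabla_j .$$
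For another lifting $F'$, with $F'(t_j)-F(t_j)=pw_j$, the maps $\varphi_i'$ are given by the Taylor formula
$$\varphi'_i=\sum_J\frac{p^{|J|-\min(i,|J|)}}{J!}\,w^J\,\varphi_{i-\min(i,|J|)}\circ\nabla^J .$$

A \emph{Fontaine--Laffaille module} is a $W$-module $N$ of finite length, with a finite decreasing filtration by direct summands and $\sigma$-linear maps $\varphi_i:Fil^i\to N$, such that $\varphi_i|_{Fil^{i+1}}=p\varphi_{i+1}$ and $\sum\varphi_i(Fil^i)=N$. No bound is imposed on the weights.

\begin{theorem}[Wintenberger, \S3 \cite{Wi}]\label{splitting}
Fontaine--Laffaille modules have a grading $N=\bigoplus N^i$, with $Fil^iN=\bigoplus_{j\geq i}N^j$, which is functorial and compatible with tensor products.
\end{theorem}

Let $f:N\to N$ be the $\sigma$-linear bijection which equals $\varphi_i$ on $N^i$. The morphisms of Fontaine--Laffaille modules are then the graded maps commuting with $f$.

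Choose a chart around $x$ with $t_j(x)=1$ for all $j$. Then $x\circ F=\sigma\circ x$, so the fiber $N=M_x$ is a Fontaine--Laffaille module, and $V=\DD^t(N)$. The grading identifies $N$ with $E_x$. The algebra $\End(N)$ is graded in degrees $-n,\dots,n$, and it has the semilinear automorphism $\tau(a)=faf^{-1}$. We write $a^{(l)}$ for the component of $a$ of degree $l$.

Call a $W$-subalgebra $A\subset\End(N)$ \emph{admissible} if it is graded and $\tau(A)=A$. It is then a Fontaine--Laffaille module, with $Fil^lA=\bigoplus_{j\geq l}A^j$ and $\varphi_l=\tau$ on $A^l$. The action $A\otimes N\to N$ is a morphism, so the grading of Theorem \ref{splitting} on $A$ is the given one.

A \emph{frame} over a chart is an isomorphism of filtered modules $e:N\otimes R\to M(R)$. Define $\omega_J$ and $g$ in $\End(N)\otimes R$ by
$$\nabla^J(ev)=e(\omega_Jv),\qquad \varphi_i(ev)=e(gfv)\qquad(v\in N^i).$$
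The matrix $g$ is invertible. Let $\omega_j$ be the matrix of $\nabla_j$; the Higgs field has matrices $\theta_j=\omega_j^{(-1)}$. Raising the $j$-th entry of $J$ replaces $\omega_J$ by $\partial_j\omega_J+\omega_j\omega_J$. Hence $\omega_J$ has degrees $\geq-|J|$, and $\omega_J^{(-|J|)}=\theta^J$. The frame $eh$ has the matrices
\begin{equation}\label{change}
h^{-1}(\partial_jh+\omega_jh),\qquad h^{-1}g\sum_{l\geq0}p^l(\tau\otimes F)(h^{(l)}).
\end{equation}
Horizontality and the Taylor formula become
\begin{align}
\partial_jg+\omega_jg&=t_j^{p-1}g\sum_{l\geq-1}p^{l+1}(\tau\otimes F)(\omega_j^{(l)}),\label{horizontal}\\
g'&=g\sum_J\ \sum_{l\geq\max(-|J|,-n)}\frac{p^{|J|+l}}{J!}\,w^J(\tau\otimes F)(\omega_J^{(l)}),\label{taylor}
\end{align}
where $g'$ is the matrix for $F'$ in the same frame. If $|J|\geq p$, the coefficient in \eqref{taylor} has valuation at least $|J|-(p-2)-\frac{|J|-1}{p-1}\geq1$. So it is divisible by $p$ unless $l=-|J|$.

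\begin{definition}
Let $A$ be admissible. An \emph{$A$-structure} on $M$ is a finite covering by charts $R_\alpha$ with frames $e_\alpha$ such that
\begin{itemize}
\item[(i)] the matrices $\omega_{\alpha,j}$, $g_\alpha$ and $h_{\alpha\alpha'}=e_\alpha^{-1}e_{\alpha'}$ are sections of $A\otimes\sO$;
\item[(ii)] a distinguished chart $R_o$ contains $x$, with $t_j(x)=1$ and $e_o(x)=\mathrm{id}$.
\end{itemize}
It is \emph{minimal} if $M$ has no $A'$-structure with $A'\subsetneq A$.
\end{definition}

Note that $g_o(x)=1$. By the Cayley--Hamilton theorem, $g_\alpha$ and $h_{\alpha\alpha'}$ are units of $A\otimes\sO$. An $\End(N)$-structure always exists. Since $\End(N)$ has finite length, so does a minimal structure. The link with the local system is the next theorem.

\begin{theorem}\label{monodromy}
For Fontaine--Laffaille modules $N$ which are free over $W_m$, with weights in $[0,n]$, there is an isomorphism $\iota:\DD^t(N)\otimes W\to N$, functorial and compatible with reduction of the level, with the following property. If $M$ carries a minimal $A$-structure and $N=M_x$, then $\iota$ identifies $A$ with the $W$-span of the image of $\Delta$ in $\End(V\otimes W)$.
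\end{theorem}

Its proof is deferred to \S\ref{periods}. That proof uses Lemma \ref{plucker}, Corollary \ref{rank} and Proposition \ref{minimal} below, none of which depends on the theorem. For infinite level, $\iota$ is defined by passing to the limit.

\section{Higgs subbundles in positive characteristic}\label{char p}

Fix an alteration $X'\to X_0$ with $X'$ smooth, projective and connected \cite{dJ}, and an ample divisor $H$ on $X'$. If $X$ is projective, take $X'=X_0$. The degree of a coherent sheaf $G$ on $X_0$ means $(\det G)|_{X'}\cdot H^{d-1}$. The result of this section answers Question 3.2 of \cite{SZ}.

\begin{theorem}\label{mod p}
Let $M$ have level one. Every saturated Higgs subsheaf $G\subset E$ of degree zero is a subbundle with trivial Chern classes. The map $G\mapsto\iota^{-1}(G_x)$ is a bijection from these subsheaves onto the geometric subrepresentations of $V\otimes k$.
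\end{theorem}

For later use, the preparations are made for any finite level. Fix an $A$-structure on $M$. Given a left $A$-module $U$, glue the sheaves $U\otimes_W\sO$ on the charts by the matrices $h^{(0)}_{\alpha\alpha'}$, and let the Higgs field act by the $\theta_{\alpha,j}$. This defines an exact functor $\sH$ from $A$-modules to Higgs sheaves on $X$, with
$$\sH(N)=(E,\theta),\qquad \sH(U)_x=U .$$

Put $A_0=A/pA$, which need not embed in $\End(N_0)$. Let $P$ be the bundle on $X_0$ glued from the sheaves $e_\alpha\cdot(A_0\otimes\sO)$ by the rule $e_{\alpha'}=e_\alpha h_{\alpha\alpha'}$. It has the connection $\partial_j+\omega_{\alpha,j}$ and the filtration induced by that of $A$. Its graded Higgs bundle is
$$Q=\Gr P=\sH(A_0).$$
Both fibers at $x$ are $A_0$. The algebra $A_0$ acts on the right on the flat bundle $P$ and on the Higgs bundle $Q$. Over the chart $\alpha$ define an isomorphism
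$$\Phi_\alpha:F^*Q\to P,\qquad F^*(e_\alpha a)\mapsto e_\alpha g_\alpha(\tau\otimes F)(a).$$
Reducing \eqref{change}--\eqref{taylor} modulo $pA$ gives, for a section $y$ of $Q$,
\begin{equation}\label{cartier}
\nabla_j\Phi_\alpha(F^*y)=t_j^{p-1}\Phi_\alpha(F^*(\theta_jy)),\qquad
\Phi_\alpha^{-1}\Phi_{\alpha'}=\sum_{|J|\leq n}\frac{w^J}{J!}F^*\theta^J .
\end{equation}
So, for a Higgs subsheaf $G\subset Q$, the sheaves $\Phi_\alpha(F^*G)$ glue to a $\nabla$-invariant subsheaf $C_0^{-1}G\subset P$. The gluing maps are unipotent, so $\det C_0^{-1}G=(\det G)^p$. In particular $\deg P=\deg Q=0$.

The next lemma uses only \eqref{cartier}. It therefore also holds with $(P,Q)$ replaced by $(P^{\oplus r},Q^{\oplus r})$ or by $(M_0,E_0)$. Let $\sE$ be $P$ or $Q$. A \emph{null subbundle} of $\sE$ is a subbundle of degree zero which is invariant under $\nabla$ or $\theta$ respectively. A \emph{Pl\"ucker map} is a nonzero map $\lambda:L\to\wedge^s\sE$ from a line bundle, whose generic image is the top exterior power of an invariant subspace of the generic fiber.

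\begin{lemma}\label{plucker}
For a Pl\"ucker map one has $\deg L\leq0$. If $\deg L=0$, then $\lambda$ vanishes nowhere, and so it is the determinant of the inclusion of a null subbundle $G$. If in addition $\sE=P$, then the $G\cap Fil^i$ are subbundles whose formation commutes with passage to fibers, and $\Gr G\subset Q$ is null.
\end{lemma}

\begin{proof}
If $\sE=P$, let $a$ be maximal with $\lambda(L)\subset Fil^a\wedge^sP$. Projection to the $a$-th graded piece gives a Pl\"ucker map $\Gr\lambda:L\to\wedge^sQ$. Its order of vanishing at any point is at least that of $\lambda$. If $\sE=Q$, the maps $\wedge^s\Phi_\alpha\circ F^*\lambda$ agree on overlaps, because $\Phi_\alpha^{-1}\Phi_{\alpha'}$ is unipotent on the pullback of an invariant subspace. They form a Pl\"ucker map $L^p\to\wedge^sP$, and orders of vanishing are multiplied by $p$. By iteration we get nonzero maps
$$\lambda_j:L^{p^j}\to\wedge^sQ\qquad(j\geq0),$$
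which vanish to order at least $p^j$ at every zero of $\lambda$.

The invertible subsheaves of a fixed bundle on a polarized variety have degree bounded above. Hence $\deg L\leq0$. Suppose that $\deg L=0$ and that $\lambda$ vanishes at a closed point $z$. Blow up a point of $X'$ above $z$, and let $Z$ be the exceptional divisor (the point itself if $d=1$). For large $c$ the divisor $H'=cH-Z$ is ample. As $L$ is trivial on $Z$, we have $L\cdot H'^{\,d-1}=c^{d-1}\deg L=0$. Now $\lambda_j$ embeds $L^{p^j}(p^jZ)$ in the pullback of $\wedge^sQ$. Its degree $p^jZ\cdot H'^{\,d-1}$ is unbounded, a contradiction. Thus $\lambda$ has no zero. It defines a section of the Grassmann bundle, that is, a subbundle $G$, which is invariant because it is so generically.

If $\sE=P$, then $\Gr\lambda$ has no zero either. So $\sum_i i\dim\Gr^i(G_z)=a$ for all $z$. Up to an additive constant, this is a finite sum of the upper semicontinuous functions $\dim(G_z\cap Fil^i_z)$. Each of them is therefore constant, which gives the last assertion.
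\end{proof}

In particular, an invariant subsheaf of degree zero is a null subbundle as soon as it is saturated or locally free.

\begin{corollary}\label{rank}
Let $G\subset\sE^{\oplus r}$ and $G'\subset\sE^{\oplus r'}$ be null, and let $u:G\to\sE^{\oplus r'}$ be compatible with $\nabla$ or $\theta$ respectively. Then $u$ has constant rank. Its kernel, its image and $u^{-1}(G')$ are null, and their formation commutes with passage to fibers.
\end{corollary}

\begin{proof}
The degrees of the kernel and the image are $\leq0$ and add up to zero. The kernel is saturated, hence null. The image is then locally free, hence null. For $u^{-1}(G')$, apply this to the difference map $G\oplus G'\to\sE^{\oplus r'}$, and then to the first projection of its kernel.
\end{proof}

The main step is to show that a null subbundle through the identity allows one to shrink $A$.

\begin{proposition}\label{minimal}
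Suppose that the $A$-structure is minimal. Then neither $P$ nor $Q$ has a proper null subbundle whose fiber at $x$ contains $1\in A_0$.
\end{proposition}

\begin{proof}
By Corollary \ref{rank} there are smallest null subbundles $D\subset P$ and $G\subset Q$ whose fibers at $x$ contain $1$. Lemma \ref{plucker} gives $\Gr D\supset G$. The fiber of $C_0^{-1}G$ at $x$ is $\tau(G_x)$, so $C_0^{-1}G\supset D$. A comparison of ranks yields
$$\Gr D=G,\qquad C_0^{-1}G=D .$$
Put $B=D_x$ and $B'=G_x=\Gr B$, so that $\tau(B')=B$. For $b\in B$, the subbundle $\{y\in P:yb\in D\}$ is null and its fiber contains $1$. Hence $DB\subset D$, and likewise $GB'\subset G$. In particular $B$ and $B'$ are subalgebras of $A_0$.

Let $A'\subset A$ be the preimage of $B$. For $a\in A'\cap Fil^lA$ we have $\varphi_l(a)\equiv\tau(a^{(l)})$ modulo $pA$, so $\varphi_l(a)\in A'$. Thus the $k$-vector space $A/A'$, with the quotient filtration, is a quotient Fontaine--Laffaille module of $A$. By Theorem \ref{splitting}, $A'$ is graded. It is then stable under $\tau$, hence admissible. We shall construct an $A'$-structure on $M$. Minimality will give $B=A_0$, and so $D=P$ and $G=Q$.

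\begin{claim}
For each closed point $z$, some element of $G_z$ of degree zero generates the right $A_0$-module $Q_z$.
\end{claim}

The Jacobson radical $\mathfrak r$ of $B'$ is graded. By Corollary \ref{rank} the map $G\otimes_k\mathfrak r\to Q$ has constant rank. So $G/G\mathfrak r$ is a graded vector bundle with an action of $B'/\mathfrak r$. The latter is a product of matrix algebras, each graded through a grading of its simple module, since a homomorphism $\G_m\to\mathrm{PGL}$ lifts to $\mathrm{GL}$. A graded $B'/\mathfrak r$-module is therefore determined by the graded dimensions of the images of the homogeneous primitive idempotents. For the fibers of $G/G\mathfrak r$ these numbers are ranks of vector bundles, so they do not depend on the point. Thus $G_z/G_z\mathfrak r\cong B'/\mathfrak r$ as graded modules. By Nakayama's lemma, $G_z$ is generated over $B'$ by one element of degree zero. The map $G\otimes_kA_0\to Q$ is surjective at $x$ and has constant rank. So the same element generates $Q_z$, which proves the claim.

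Lift this element to a section $e_\alpha\bar h$ of $D\cap Fil^0P$ near $z$. After shrinking the chart, $\bar h^{(0)}$ is invertible. Lift $\bar h$ to $h\in Fil^0A\otimes R$. It is a unit of that ring, since $p$ and $Fil^1A$ are nilpotent. At $x$ we use the distinguished chart and arrange that $h(x)=1$. The subbundle $e_\alpha\bar h\,(B\otimes\sO)$ is contained in $D$ and has the same rank, so
$$D=e_\alpha\bar h\,(B\otimes\sO).$$

Finitely many of the new frames $e_\alpha h$ cover $X_0$. By \eqref{change}, all their matrices lie in $A\otimes\sO$. Modulo $pA$ they lie in $B\otimes\sO$. For the transition matrices this follows from the displayed equality. For the connection matrices it follows from the invariance of $D$. For the Frobenius matrices it holds because $e_\alpha\bar h^{(0)}$ is a section of $G$, so that $e_\alpha g_\alpha(\tau\otimes F)(\bar h^{(0)})$ is a section of $C_0^{-1}G=D$. We have obtained an $A'$-structure.
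\end{proof}

\begin{proposition}\label{sub}
Suppose that the $A$-structure is minimal, and let $U$ be a finitely generated $A_0$-module. Then $\sH(U)$ has degree zero. Every Higgs subsheaf of $\sH(U)$ which is locally free of degree zero on $X_0$ is $\sH(U')$ for a submodule $U'\subset U$.
\end{proposition}

\begin{proof}
A presentation of $U$ and Corollary \ref{rank} exhibit $\sH(U)$ as the quotient of $Q^{\oplus r}$ by a null subbundle. This gives the degree. Taking preimages, it remains to treat a null subbundle $G\subset Q^{\oplus r}$. For $v\in G_x\subset A_0^{\oplus r}$, consider the morphism $Q\to Q^{\oplus r}$, $y\mapsto yv$. The preimage of $G$ is null and its fiber contains $1$. So it is $Q$, by Proposition \ref{minimal}. Hence $G_x$ is a submodule and $\sH(G_x)\subset G$. These two subbundles have the same rank, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mod p}]
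Choose a minimal structure. By Lemma \ref{plucker} and Proposition \ref{sub}, the subsheaves in question are exactly the $\sH(U)$ for $A$-submodules $U\subset N$. Theorem \ref{monodromy} gives the bijection.

It follows that the classes of the null subbundles of $E$ form a finite subset of $K_0(X_0)$, since the class of $\sH(U)$ depends only on the composition factors of $U$. If $G$ is null, so is $G_j=(\Gr\circ\,C_0^{-1})^jG$. Filtering $G_j$ so that $\theta$ vanishes on the quotients, we see from \eqref{cartier} that $[G_{j+1}]=[F^*G_j]$. Hence $\ch_i(G_j)=p^{ij}\ch_i(G)$. These classes take finitely many values, so $\ch_i(G)=0$ for $i>0$.
\end{proof}

\section{Higgs subbundles in mixed characteristic}\label{mixed}

We now allow any level and any coefficient ring. Question 4.1 of \cite{SZ} is the case where $m=\infty$ and $S$ is the ring of integers of the completion of $\bar K$.

\begin{theorem}\label{main}
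Let $M$ have level $m\leq\infty$, and let $S$ be a $W_m$-algebra. Then $G\mapsto\iota^{-1}(G_x)$ is an isomorphism of ordered sets from the Higgs subbundles of $(E,\theta)_S$ with trivial Chern classes onto the geometric subrepresentations of $V\otimes S$. A Higgs subbundle with trivial first Chern class has trivial Chern classes.
\end{theorem}

No lifting of the inverse Cartier transform is required. Because \S\ref{char p} treats all of $A/pA$, a d\'evissage is enough.

\begin{lemma}\label{devissage}
Let $m<\infty$, fix a minimal $A$-structure, and let $U$ be a finitely generated $A$-module. Let $G\subset\sH(U)$ be a Higgs subsheaf which is an iterated extension of Higgs bundles of degree zero on $X_0$. Then $G=\sH(U')$ for a submodule $U'\subset U$.
\end{lemma}

\begin{proof}
The first step $G_1$ of the filtration is killed by $p$, so it lies in $\sH(U)[p]=\sH(U[p])$. By Proposition \ref{sub}, $G_1=\sH(U_1)$. Apply induction to $G/G_1\subset\sH(U/U_1)$.
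\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $V\otimes W$ with $N=E_x$ by $\iota$. By smooth and proper base change, the locus in a noetherian base where a Chern class is trivial is open and closed. We first prove the following statement.

\smallskip
\noindent$(*)$ \emph{Let $G$ and $G'$ be Higgs subbundles of $(E,\theta)_S$ with trivial first Chern class. Then $G_x$ is $\Delta$-stable. If $G_x\subset G'_x$, then $G\subset G'$.}
\smallskip

The data descend to a finitely generated subalgebra of $S$. The condition on $c_1$ holds there, because the image of $\Spec S$ is dense. Both conclusions assert that certain maps of coherent sheaves vanish. By Krull's intersection theorem we may check them modulo powers of maximal ideals. So we may assume that $S$ is Artinian local, and either has residue field $k$ or is finite over $K$.

In the first case we may reduce $M$ to a finite level. As an $\sO_X$-module, $G\subset\sH(N\otimes S)$ is an iterated extension of copies of $G\otimes_Sk$. By Lemma \ref{devissage}, $G_x$ is $A$-stable and $G=\sH(G_x)$. The same holds for $G'$. Now $(*)$ follows from Theorem \ref{monodromy}. Passing to the limit, we also obtain $(*)$ for $S=W$.

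In the second case $m=\infty$. Regard $G$ and $G'$ as subbundles of $E_K\otimes_KS\cong E_K^{\oplus r}$ on $X_K$. Over $\bar K$ they are iterated extensions of their geometric fibers over $S$, so their first Chern classes are still trivial. Replacing $M$ by $M^{\oplus r}$, we may assume that $S=K$. Put $\bar G=E\cap G$ and $s=\rank G$. The map $\det\bar G\to\wedge^sE$ is nonzero at the generic point of $X_0$. Its restriction to $X_0$ is a Pl\"ucker map, of degree zero by specialization of $c_1$. By Lemma \ref{plucker} it has no zero on $X_0$, hence none on $X$. So $\bar G$ is a subbundle. The same applies to $G'$, and we are reduced to $S=W$. This proves $(*)$.

It remains to show that every geometric subrepresentation is the fiber of a Higgs subbundle with trivial Chern classes. The geometric subrepresentations are parametrized by a closed subscheme $\sZ$ of the Grassmannian of $N$, and it is enough to treat the universal one.

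Let $m<\infty$. If $U\subset N\otimes S$ is a geometric subrepresentation, it is $A$-stable by Theorem \ref{monodromy}. Then $\sH(U)$ is a Higgs subbundle of $E_S$ with fiber $U$. This construction commutes with base change, so it gives a subbundle $\sG$ on $X\times\sZ$. Over the $k$-points of $\sZ$ it has degree zero by Proposition \ref{sub}, hence trivial Chern classes by Theorem \ref{mod p}. Every connected component of $\sZ$ has a $k$-point, so $\sG$ has trivial Chern classes.

Let $m=\infty$. The subbundles just constructed on the schemes $X\times\sZ\otimes W_j$ are compatible, by $(*)$. As $X\times\sZ$ is proper over $W$, Grothendieck's existence theorem gives a Higgs subbundle on $X\times\sZ$ with the universal fiber. Again every component of $\sZ$ has a $k$-point, so the Chern classes are trivial.
\end{proof}

\begin{remark}
The bijection extends that of Theorem \ref{SZ}. Let $\U\subset\V\otimes\Z_{p^r}$ be a sub local system on $X_K$ with free quotient. It comes from a subobject $M'\subset M\otimes_{\Z_p}\Z_{p^r}$. The periodic subbundle $G$ attached to $\U$ in \cite{SZ} is the component of $\Gr M'$ on which $\Z_{p^r}$ acts through its inclusion in $W$. By functoriality, $\iota$ maps $\U_x\otimes_{\Z_p}W$ onto $\Gr M'_x$, compatibly with the action of $\Z_{p^r}$. Taking components gives $\iota(\U_x\otimes_{\Z_{p^r}}W)=G_x$. This completes the proof of Theorem \ref{intro main}.
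\end{remark}

\section{Applications and the bound on the weights}

The correspondence respects direct sum decompositions. Indeed, suppose that Higgs subbundles $G_i$ have trivial Chern classes and that $\bigoplus G_i\to E_S$ is an isomorphism at $x$. On each geometric fiber its determinant is a nonzero section of a numerically trivial line bundle. It therefore has no zero, and the map is an isomorphism.

\begin{theorem}\label{hom}
Let $M$ and $M'$ have level $m\leq\infty$, and let $S$ be a $W_m$-algebra. Restriction to $x$ and $\iota$ give an isomorphism
$$\Hom\big((E,\theta)_S,(E',\theta')_S\big)\cong\Hom_{S[\Delta]}(V\otimes S,V'\otimes S).$$
In particular, the two Higgs bundles are isomorphic if and only if the two representations of $\Delta$ are.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} to $M\oplus M'$. The graphs of Higgs morphisms are the Higgs subbundles complementary to $E'_S$. Being isomorphic to $E_S$, they have trivial Chern classes. They correspond to the geometric subrepresentations complementary to $V'\otimes S$, which are the graphs of equivariant maps.
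\end{proof}

Theorem \ref{mod p} and the compatibility with direct sums give the next corollary. Proposition 5.4 of \cite{SZ} deduces semisimplicity from polystability when the stable factors are pairwise nonisomorphic. For $\Delta$ no such condition is needed.

\begin{corollary}\label{polystable}
Let $X$ be projective. The Jordan--H\"older filtrations of $(E,\theta)_0$ correspond to the composition series of the $\Delta$-module $V\otimes k$. The Higgs bundle is polystable if and only if this module is semisimple.
\end{corollary}

We return to the arithmetic fundamental group.

\begin{theorem}\label{decomposition}
Let $M$ have any level. Suppose that $(E,\theta)=\bigoplus_i(G_i,\theta_i)$, with
$$\Hom\big((G_i,\theta_i),(G_j,\theta_j)\big)=0\qquad(i\neq j).$$
Then for some $r$ there is a decomposition $\V\otimes\Z_{p^r}=\bigoplus_i\V_i$ on $X_K$ with $\iota(\V_{i,x}\otimes_{\Z_{p^r}}W)=G_{i,x}$.
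\end{theorem}

\begin{proof}
Let $A\subset\End(N)$ be the span of $\Delta$. By Theorem \ref{monodromy}, and a passage to the limit if $m=\infty$, it is graded and $\tau(A)=A$. The same is true of its commutant, which is $\End(E,\theta)$ by Theorem \ref{hom}. The hypothesis says that the projectors onto the $G_i$ are central in this commutant.

The center is a graded commutative ring, finite over $W$, whose homogeneous elements of nonzero degree are nilpotent. So it has finitely many idempotents, all of degree zero. They are permuted by $\tau$, hence fixed by some $\tau^r$. Let $Z$ be their $W$-span. The projectors lie in $Z^{\tau^r=1}=Z^{\tau=1}\otimes\Z_{p^r}$. An element of $Z^{\tau=1}$ has degree zero and commutes with $f$, so it is an endomorphism of the Fontaine--Laffaille modules $N/p^j$. By functoriality of $\iota$, it acts on $V$ and commutes with $\Gal(\bar K/K)$. It also commutes with $\Delta$. Thus the projectors act on $V\otimes\Z_{p^r}$ and commute with $\pi_1(X_K,x)=\Delta\rtimes\Gal(\bar K/K)$.
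\end{proof}

The hypothesis holds for the isotypic summands in Theorem 1.4 of \cite{SZ}. Otherwise, after division by a power of $p$, we would get a nonzero morphism between nonisomorphic stable Higgs bundles of degree zero on $X_0$.

The last example shows that the correspondence does not extend to all crystalline lattices in a larger range of weights, whichever integral model of the system of Hodge bundles is used.

\begin{example}\label{sharp}
Let $X$ be an elliptic curve with ordinary reduction. Choose a surjection $\chi:\pi_1(X)=\pi_1(X_0)\to1+p\Z_p$. Both $\chi$ and the $(p-1)$-th power of the cyclotomic character are trivial modulo $p$. So
$$\V=\{(a,b)\in\Z_p(\chi)\oplus\Z_p(p-1):a\equiv b\bmod p\}$$
is a lattice in a crystalline local system on $X_K$. The associated system of Hodge bundles on $X_K$ consists of two line bundles of degree zero, whose weights differ by $p-1$. Any extension of it to a system of Hodge bundles on $X$ is a sum of two line bundles with zero Higgs field. Its reduction has at least two Higgs subbundles of rank one and degree zero.

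In the basis $(p,0)$, $(1,1)$, an element $\gamma\in\Delta$ acts on $V/p$ by the unipotent matrix with upper right entry $(\chi(\gamma)-1)/p$. Since $\Delta\to\pi_1(X_0)$ is surjective, $V\otimes k$ has exactly one stable line.
\end{example}

The example concerns crystalline lattices in general. We make no assertion about the category $\MF_{[0,p-1]}(X)$.

\section{The geometric monodromy algebra}\label{periods}

This section proves Theorem \ref{monodromy}. The level $m$ is finite, and an $A$-structure on $M$ is fixed. We first transport Faltings' periods to $\Ainf$ and construct $\iota$. We then show that $A$ contains the monodromy, and finally that a minimal $A$ is spanned by it.

\medskip
\noindent{\itshape Period rings.} We use the standard facts on these rings in \cite{Fo} and \S2 \cite{Ts}. Let $\CC$ be the completion of $\bar K$. Let $R$ be the ring of a chart, or $R=W$. Let $\bar R\supset\sO_{\bar K}$ be the normalization of $R$ in the maximal connected pro-finite-\'etale cover of $R[1/p]$, and put $\Delta_R=\Aut(\bar R/R\otimes\sO_{\bar K})$. Set
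$$\bar R^\flat=\varprojlim_{a\mapsto a^p}\bar R/p,\qquad \B=\bar R^\flat\otimes_{\sO_{\CC^\flat}}\CC^\flat,\qquad \Ainf=W(\bar R^\flat).$$
The scheme $\Spec\B$ is connected, because $\bar R$ is a normal domain, henselian along $p$, and tilting preserves idempotents.

Fix a compatible system $\epsilon\in\sO_{\CC^\flat}$ of primitive $p$-power roots of unity. We use it to suppress Tate twists. Put
$$\mu=[\epsilon]-1,\qquad\varpi=\epsilon-1,\qquad q=\sum_{a\in\F_p}[\epsilon]^{[a]},\qquad\xi=\varphi^{-1}(q).$$
Then $\xi$ generates the kernel of $\Ainf\to\widehat{\bar R}$ and divides $\mu$. Moreover $\varphi(\mu)\in q\mu\Ainf$ and $q\equiv p$ modulo $\mu^{p-1}$. We give $\Ainf$ the $\xi$-adic filtration, and put $\varphi_i=q^{-i}\varphi$ on $Fil^i$. Let $\Acr$ be the $p$-completed divided power envelope of $(\xi)$, with its usual filtration and with $\varphi_i=p^{-i}\varphi$ on $Fil^i$ for $i\leq p-1$. For $i\leq0$, $Fil^i$ is the whole ring.

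The ring $\bar\A=\Ainf/\mu^{p-1}$ is $p$-complete and has no $p$-torsion. It carries the Frobenius lifting $\varphi$, and $\varphi(\xi)=p$ in it. So $\xi^p\in p\bar\A$, and $\xi$ has all divided powers in $\bar\A$ by Lemma 2.35 \cite{BS}. Hence $\bar\A$ is also a quotient of $\Acr$, compatibly with $\varphi$. Since $\Acr/Fil^{p-1}=\Ainf/\xi^{p-1}$, the kernels of both projections lie in $Fil^{p-1}$. The two rings induce the same $Fil^i$ and $\varphi_i$ on $\bar\A$ for $i\leq p-1$.

Let $\A$ be any of these three rings. Define a ring homomorphism
$$\Psi:\bigoplus_lA^l\otimes Fil^{-l}\A\to A\otimes\A,\qquad a\otimes s\mapsto\tau(a)\otimes\varphi_{-l}(s)\quad(a\in A^l).$$
For units $g,g'$ of $A\otimes\A$, consider the equations
\begin{align}
y(gfv)&=\varphi_i(y(v))\quad(v\in N^i),&& y\in\bigoplus_i\Hom_W(N^i,Fil^i\A/p^m),\label{period}\\
c\,g'&=g\,\Psi(c),&& c\in\bigoplus_lA^l\otimes Fil^{-l}\A .\label{gauge}
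\end{align}
In the first, $y$ is extended $\A$-linearly. The following is the contraction argument of \cite{Wa} and \cite{Ts}, with coefficients in $A$.

\begin{lemma}\label{contraction}
Let $\A$ be $\Ainf$ or $\Acr$. Every solution of \eqref{period} or \eqref{gauge} over $\bar\A$ lifts uniquely to a solution over $\A$.
\end{lemma}

\begin{proof}
Let $I=\ker(\A\to\bar\A)$. Each equation asks for a fixed point of an additive operator $\Theta$, built from linear maps and the $\varphi_i$ with $i\leq n\leq p-2$. For \eqref{gauge}, for instance, $\Theta(c)=g\Psi(c)g'^{-1}$. A solution over $\bar\A$ lifts to an element of the domain of $\Theta$. As $\bar\A$ is flat over $W$ and $I\subset Fil^{p-1}$, the lifts form a torsor under $\Hom(N,I/p^m)$ or $A\otimes I$. It is enough to show that $1-\Theta$ is bijective on this module.

For $\Acr$ we have $\varphi(I)\subset I\cap p^{p-1}\Acr=p^{p-1}I$. So $\varphi_i(I)\subset pI$, and $\Theta$ is nilpotent. For $\Ainf$ put $I_j=q\varphi(q)\cdots\varphi^{j-1}(q)I$. From $\varphi(\mu)\in q\mu\Ainf$ we get $\varphi_i(I_j)\subset I_{j+1}$. Since $I_j\subset(p,\mu)^jI$, the operator $\Theta$ is topologically nilpotent on a complete module.
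\end{proof}

\noindent{\itshape Period matrices.} Let $\Spf R$ be a nonempty affine open subset of one of the charts of the $A$-structure. A \emph{marking} $b$ of $R$ is the choice of such a chart $\alpha$, together with compatible $p$-power roots $t_j^\flat\in\bar R^\flat$ of its coordinates. It defines a lifting $\kappa_b:R\to\Ainf$ of $R\to\widehat{\bar R}$, with $\kappa_b(t_j)=[t_j^\flat]$, which commutes with Frobenius. Put $g_b=\kappa_b(g_\alpha)$.

We recall Faltings' construction (Ch.~II e)--g) and Theorem 2.6* \cite{Fa1}; see also \S4 \cite{Ts}). For two markings $b$ and $b'$, the Taylor formula identifies $M\otimes_{\kappa_{b'}}\Acr$ with $M\otimes_{\kappa_b}\Acr$, respecting the filtrations and the $\varphi_i$. In our frames its matrix is
\begin{equation}\label{c}
c_{bb'}=\Big(\sum_J\kappa_b(\omega_{\alpha,J})\frac{z^J}{J!}\Big)\kappa_{b'}(h_{\alpha\alpha'}),\qquad z_j=\kappa_{b'}(t_j)-\kappa_b(t_j)\in Fil^1,
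\end{equation}
where the $t_j$ are the coordinates of $\alpha$. Since $\omega_{\alpha,J}\in Fil^{-|J|}A\otimes R$, this is a solution of \eqref{gauge} with $(g,g')=(g_b,g_{b'})$. The module $\DD(M)(R)$ consists of the families $(y_b)$, where $y_b$ solves \eqref{period} over $\Acr$ with $g=g_b$, and $y_{b'}=y_bc_{bb'}$. Such a family is determined by any one member, which can be any solution. The Galois action is $(\gamma y)_{\gamma b}=\gamma y_b\gamma^{-1}$. Faltings proves that $\DD(M)(R)$ is free over $\Z/p^m$, of the same rank as $M$. Its dual $V_R$ is the representation given by the restriction of $\V$ to $R[1/p]$. The construction is compatible with shrinking $R$ and with restriction to $x$.

By Lemma \ref{contraction}, $y_b$ and $c_{bb'}$ correspond to unique solutions $\tilde y_b$ and $\tilde c_{bb'}$ over $\Ainf$. The element $\tilde c_{bb'}$ is a unit of $A\otimes\Ainf$, because it is a unit modulo $\mu^{p-1}$. Evaluation of the $\tilde y_b$ defines a linear map
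$$Y_b:N\otimes W(\B)\to V_R\otimes W(\B).$$
Note that $q$ is a unit of $W(\B)$. Let $\psi$ be the semilinear bijection of $N\otimes W(\B)$ given by $\psi(v\otimes s)=fv\otimes q^i\varphi(s)$ for $v\in N^i$. Conjugation by $\psi$ extends $\Psi$ to a bijection of $A\otimes W(\B)$. We have
\begin{equation}\label{Y}
Y_b\,g_b\psi=\varphi\,Y_b,\qquad Y_{b'}=Y_b\,\tilde c_{bb'},\qquad Y_{\gamma b}=\gamma Y_b\gamma^{-1}\quad(\gamma\in\Delta_R).
\end{equation}
The first identity restates \eqref{period}. The other two follow from the uniqueness in Lemma \ref{contraction}, as $\Delta_R$ fixes $q$.

The map $Y_b$ is invertible. To see this, reduce modulo $p$. The solutions of $y\,g_b\psi=\varphi y$ form an $\F_p$-local system on $\Spec\B$, whose tensor product with the structure sheaf is the dual of $N_0\otimes\B$ (Proposition 4.1.1 \cite{Ka}). A basis of $\DD(M)(R)$ gives $\rank M$ global sections of it. They are linearly independent because $\Ainf/p^m$ is flat over $\Z/p^m$. As $\Spec\B$ is connected, they trivialize the local system, and so $Y_b$ is invertible modulo $p$.

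For $R=W$ and $g=1$ the same construction gives an isomorphism
$$Y_x:N\otimes W(\CC^\flat)\to V\otimes W(\CC^\flat),$$
which depends only on $N$. It is functorial by Theorem \ref{splitting}, and compatible with reduction of the level. Extend $x$ to an $\sO_{\bar K}$-linear point $\bar x:\bar R_o\to\sO_{\bar K}$, and choose the marking $b_o$ of the distinguished chart with $\bar x(t_j^\flat)=1$. Then $\bar x$ identifies $V_{R_o}$ with $V$ and specializes $Y_{b_o}$ to $Y_x$.

\medskip
\noindent{\itshape The isomorphism $\iota$.} Let $\sS$ be the perfection of $k[q_0^{\pm1},q_1,q_2,\dots]$, and let $\mathbf q=(q_0,q_1,\dots)\in W(\sS)^\times$. For any Fontaine--Laffaille module $L$, define a semilinear bijection of $L\otimes W(\sS)$ by the formula for $\psi$, with $\mathbf q$ in place of $q$. Its fixed points form a finite locally constant \'etale sheaf on $\Spec\sS$. For a geometric point $\Omega$, the stalk tensored with $W(\Omega)$ is $L\otimes W(\Omega)$. Both assertions follow from Proposition 4.1.1 \cite{Ka}, by d\'evissage along the filtration $p^jL$.

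The scheme $\Spec\sS$ is connected. Choose, once and for all, an \'etale path from the point $\mathbf q=q\in W(\CC^\flat)$ to the point $\mathbf q=1\in W(k)$. It gives isomorphisms
$$\TT(L):=(L\otimes W(\CC^\flat))^{\psi=1}\cong L^{f=1},$$
which are functorial and compatible with tensor products. The map $Y_x$ identifies $\TT(N)$ with $V$. We define $\iota$ as the composite
$$V\otimes W=\TT(N)\otimes W\cong N^{f=1}\otimes W=N .$$
The morphism $A\otimes N\to N$ makes $\TT(A)$ a subring of $\End(V)$, and $\iota$ carries $\TT(A)\otimes W$ onto $A$. Let $\Lambda\subset\End(V)$ be the $\Z_p$-span of the image of $\Delta$. Theorem \ref{monodromy} now amounts to the equality $\Lambda=\TT(A)$ for a minimal structure.

\begin{proposition}\label{upper}
There is a sub local system $\T\subset\sH om(V,\V)$ on $X_{\bar K}$, with stalk $\TT(A)$ at $x$, such that for every marking $b$ of $R$ the map $\Pi_b(u)=Y_b^{-1}uY_x$ induces an isomorphism
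$$\T_R\otimes W(\B)\to A\otimes W(\B).$$
Here $\T_R\subset\Hom(V,V_R)$ is the $\Delta_R$-module defined by $\T$. In particular $\Lambda\subset\TT(A)$.
\end{proposition}

\begin{proof}
Put $L=\Hom(V,V_R)$. Then $\Pi_b$ is an isomorphism from $L\otimes W(\B)$ to $\End(N)\otimes W(\B)$. By \eqref{Y},
\begin{equation}\label{Pi}
\Pi_b\,\varphi=g_b\Psi\,\Pi_b,\qquad\Pi_b=\tilde c_{bb'}\Pi_{b'},\qquad\gamma\,\Pi_b=\Pi_{\gamma b}\,\gamma .
\end{equation}
Both $g_b$ and $\tilde c_{bb'}$ are units of $A\otimes W(\B)$. So $\sK=\Pi_b^{-1}(A\otimes W(\B))$ satisfies $\varphi(\sK)=\sK$, is independent of $b$, and is stable under $\Delta_R$.

We claim that $\sK=\T_R\otimes W(\B)$ for a subgroup $\T_R\subset L$. The pair $\sK\subset L\otimes W(\B)$ is isomorphic to the flat base change of a pair of $W$-modules of finite length. Hence $\sK[p]$ is a direct summand of $L[p]\otimes\B$. It defines a $\B$-point of the Grassmannian of $L[p]$ which is fixed by Frobenius. The fixed scheme is the finite set of $\F_p$-points, and $\Spec\B$ is connected. So $\sK[p]=L_1\otimes\B$ for a subspace $L_1\subset L[p]$. The pair $\sK/\sK[p]\subset(L/L_1)\otimes W(\B)$ has the same properties, and the claim follows by induction.

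The subgroups $\T_R$ are $\Delta_R$-stable and compatible with shrinking $R$. They define open and closed subschemes of the finite \'etale scheme $\sH om(V,\V)$ over the rings $R_\alpha\otimes\bar K$. These descend to a finite extension $K'$ of $K$ and agree on overlaps, so they glue over the rigid space of $X_{K'}$. By GAGA the result is algebraic, which gives $\T$. Specializing at $\bar x$, we find that $\T_x=\TT(A)$. This stalk contains the identity and is stable under left multiplication by $\Delta$. So it contains $\Lambda$.
\end{proof}

For the reverse inclusion, we reduce the determinant of a sub local system of $\T/p$ to a Pl\"ucker map on $X_0$.

\begin{proposition}\label{lower}
If the $A$-structure is minimal, then $\Lambda=\TT(A)$.
\end{proposition}

\begin{proof}
The image of $\Lambda$ in $\TT(A)/p$ is the stalk of a sub local system of $\T/p$. Let $\LL\subset(\T/p)^{\oplus(p-1)}$ be the sum of $p-1$ copies of it, and let $s$ be the rank of $\LL$. By Nakayama's lemma it suffices to prove that $s=(p-1)\dim A_0$.

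The determinant of $\LL$ is the $(p-1)$-th power of an $\F_p$-character. So it has a global generator $\delta$ on $X_{\bar K}$. The map $\Pi_b$ identifies $(\T_R/p)\otimes\B$ with $A_0\otimes\B$. It sends $\delta$ to a nonzero decomposable vector
$$\lambda_b\in\wedge^s\big(A_0^{\oplus(p-1)}\big)\otimes_k\B .$$
By \eqref{Pi}, with the induced operators on the exterior power,
\begin{equation}\label{lambda}
\lambda_b=g_b\Psi(\lambda_b),\qquad\lambda_b=\tilde c_{bb'}\lambda_{b'},\qquad\gamma(\lambda_b)=\lambda_{\gamma b}.
\end{equation}

\smallskip
{\itshape Step 1: the coordinates of $\lambda_b$.} Let $\sR^+$ be the $\varpi$-adic completion of $(R/p)\otimes_k\sO_{\CC^\flat}$, and put $\sR=\sR^+[1/\varpi]$. The lifting $\kappa_b$ gives a map $\sR^+\to\bar R^\flat$. Modulo the maximal ideal $\mathfrak m$ of $\sO_{\CC^\flat}$, it is the natural map
$$R/p\to\bar R/\mathfrak m_{\bar K}\bar R,$$
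which does not depend on $b$. This map is injective, since $R/p$ is a domain and $\bar R$ is integral over $R$. Hence $\sR\to\B$ is an isometry, for the Gauss norm on $\sR$ and the norm defined by $\bar R^\flat$ on $\B$.

We show that $\lambda_b$ has its coordinates in $\sR$. They are fixed by the stabilizer of $b$ in $\Delta_R$. By almost purity \cite{Sc}, the fixed ring of that group in $\B$ is the tilt of the completed tower obtained by adjoining the roots of the $t_j$. This tilt is the closure of $\bigcup_j\varphi^{-j}(\sR)$. In a $k$-basis, the first equation of \eqref{lambda} reads $\lambda_b=\Xi\varphi(\lambda_b)$ for a matrix $\Xi$ over $\sR$. Write $\lambda_b=\lambda'+\lambda''$, where $\lambda'$ has coordinates in some $\varphi^{-j}(\sR)$ and $|\Xi|\,|\lambda''|^{p-1}<1$. Then $(\Xi\varphi)^i\lambda''$ tends to zero, and $(\Xi\varphi)^i\lambda'$ has coordinates in $\sR$ for $i\geq j$. As $\sR$ is closed, the assertion follows.

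\smallskip
{\itshape Step 2: reduction.} The Gauss norm does not change when $R$ is shrunk, and $\tilde c_{bb'}$ is invertible over $\bar R^\flat$. So all the $\lambda_b$ have the same norm. Divide them by one element of $\CC^\flat$ so that this norm is $1$. The last two relations of \eqref{lambda} are unaffected. The reductions modulo $\mathfrak m$ are nonzero vectors
$$\bar\lambda_b\in\wedge^s\big(A_0^{\oplus(p-1)}\big)\otimes R/p,$$
and they satisfy the Pl\"ucker relations. By \eqref{c}, $\tilde c_{bb'}\equiv h_{\alpha\alpha'}$ modulo $Fil^1$. So the $\bar\lambda_b$ glue to a nonzero map
$$\bar\lambda:\sO_{X_0}\to\wedge^s\big(P^{\oplus(p-1)}\big).$$

\smallskip
{\itshape Step 3: $\bar\lambda$ is horizontal.} Choose $\gamma\in\Delta_R$ which multiplies $t_j^\flat$ by $\epsilon$ and fixes the other $t_i^\flat$. For $b'=\gamma b$, the only nonzero $z_i$ in \eqref{c} is $z_j=\mu[t_j^\flat]$. In the torsion free ring $\bar\A$ we have $\mu^i/i!=0$ for $i\geq p-1$. Since $p-1\geq2$, we obtain
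$$\tilde c_{b,\gamma b}\equiv1+\varpi\,t_j\omega_j\pmod{\varpi^2}$$
in $A_0\otimes\bar R^\flat$. On $\sR^+$ we have $\gamma\equiv1+\varpi t_j\partial_j$ modulo $\varpi^2\bar R^\flat$; by \'etaleness it is enough to check this on the coordinates. The equation $\lambda_b=\tilde c_{b,\gamma b}\,\gamma(\lambda_b)$ therefore gives
$$\varpi\,t_j(\partial_j+\omega_j)\lambda_b\equiv0\pmod{\varpi^2},$$
where $\omega_j$ acts on the exterior power as a derivation. Dividing by $\varpi$ and reducing modulo $\mathfrak m$, we get $\nabla\bar\lambda=0$. So the subspace $\{v:v\wedge\bar\lambda=0\}$ of the generic fiber is $\nabla$-invariant, and $\bar\lambda$ is a Pl\"ucker map.

\smallskip
{\itshape Step 4: the fiber at $x$.} By Lemma \ref{plucker}, $\bar\lambda$ vanishes nowhere and defines a null subbundle $D\subset P^{\oplus(p-1)}$ of rank $s$. Let $1_i$ be the identity of the $i$-th copy of $A_0$. The ring $\Lambda$ contains the identity, and $\Pi_{b_o}$ specializes at $\bar x$ to conjugation by $Y_x^{-1}$. So $1_i\wedge\lambda_{b_o}(\bar x)=0$. It follows that $1_i\wedge\bar\lambda(x)=0$, that is, $1_i\in D_x$. By Corollary \ref{rank}, the intersection of $D$ with the $i$-th copy of $P$ is null, and its fiber contains $1$. By Proposition \ref{minimal} it is the whole copy. Hence $s=(p-1)\dim A_0$.
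\end{proof}

This completes the proof of Theorem \ref{monodromy}.

\end{document}
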